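# A sharp square root law for the frequency response of hyperbolic chaotic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a weak force can shift the mean frequency of a hyperbolic chaotic oscillator. Tönjes and Kori conjectured that shadowing trajectories obey a Winfree type phase equation, and used it to predict frequency shifts proportional to the amplitude of the force. We prove the conjecture, with an error bound that is uniform in time, and then show that typical trajectories obey a different law. Let $D$ be the phase diffusion constant, and let the gain $g$ bound the spatial derivative of the force. A force with arbitrary time dependence and amplitude $O(g)$ shifts the frequency of almost every trajectory by $O(\sqrt g)$. If $D>0$ and there is one unstable direction, this order is attained by smooth time independent forces of arbitrarily small amplitude. At vanishing amplitude, in a metric adapted to the Lyapunov directions, the largest shift is asymptotically $2\sqrt{Dg}$.

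**A weak force changes the frequency of a limit cycle by changing the speed along the cycle. A chaotic oscillator has a second way to respond. Its attractor contains trajectories with many different frequencies, and a force can change which of them are observed. No phase response curve records this selection. We show that it is the stronger of the two effects, find its largest possible size, and construct forces that approach it.**

## I. Introduction

An oscillator synchronizes by adjusting its frequency, so it is important to know how large an adjustment a weak force can produce. Consider

$$\dot x=f(x)+p(x,t),\qquad x\in\mathbb R^n. \tag{1}$$

Near a stable limit cycle $x_0(\varphi)$ of the unforced system, the phase obeys [1,2]

$$\dot\varphi\approx1+Z(x_0(\varphi))\cdot p(x_0(\varphi),t), \tag{2}$$

where $Z$ is the phase sensitivity. The frequency shift is therefore at most proportional to the amplitude of $p$.

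Tönjes and Kori [3] carried Eq. (2) over to hyperbolic chaos by reading $\varphi$ as the time along an unforced trajectory. They conjectured that, for a small force of finite duration, each such trajectory has a unique forced shadow whose phase obeys Eq. (2), and they constructed the shadow to linear order. For time independent forces, an average over the attractor then predicts the mean frequency $\omega_p$:

$$\omega_p-\omega_0\approx\omega_0\langle Z\cdot p\rangle . \tag{3}$$

They cautioned that the shadow need not be a typical forced trajectory.

To treat typical trajectories we distinguish the amplitude $\varepsilon$ of a force from its gain $g$, the size of its spatial derivative. Let $\Delta(\varepsilon,g)$ be the largest frequency shift that such forces produce on a set of initial conditions of positive volume. For one unstable direction and phase diffusion constant $D>0$ we obtain, in an adapted metric,

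$$\Delta(\varepsilon,g)=(2+o(1))\sqrt{Dg}\qquad(g\to0,\ \varepsilon/g\to0). \tag{4}$$

This holds however quickly the amplitude tends to zero.

In Sec. II we review the classical theory and the closest earlier results. In Sec. III A we state two theorems. The first settles the conjecture of Ref. [3] and is proved by classical methods in Sec. III B. The main contribution of this paper is the second, which contains Eq. (4) and is proved in Secs. III C–E and the Appendix. Examples follow in Sec. IV.

## II. Response and statistics of hyperbolic attractors

Let $f$ be smooth, with flow $F_t$ and Jacobian $J_f$. Let $\Lambda$ be a transitive hyperbolic attractor without equilibria, with splitting $E^s\oplus\mathbb Rf\oplus E^u$, projections $\Pi^s,\Pi^u$, and $d_u=\dim E^u\ge1$. The phase sensitivity is defined by $Z\cdot f=1$ and $Z\cdot v=0$ for $v\in E^s\oplus E^u$. Along a trajectory $x_0(\varphi)=F_\varphi y$ it solves $Z'=-J_f^\top Z$.

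Oscillations are counted by a smooth angle $\vartheta$ defined near $\Lambda$, which we lift to $\mathbb R$ along trajectories. For a function $u$ on $\Lambda$ we write $u_L=L^{-1}\int_0^Lu\circ F_t\,dt$.

### A. Shadowing

We use two standard facts [4,5].

* Given $\rho>0$, every solution of Eq. (1) that starts sufficiently near $\Lambda$, with $\sup|p|$ sufficiently small, stays for all $t\ge0$ within $\rho$ of a continuously reparameterized trajectory in $\Lambda$.
* If $p$ is time independent and $C^1$-small, then $f+p$ has a transitive hyperbolic attractor that attracts a fixed neighborhood of $\Lambda$. It is orbit equivalent to $\Lambda$ by a homeomorphism close to the identity.

### B. Pressure and phase diffusion

The following results can be found in Refs. [4,6–8]. The rate $\lambda(y)$ at which volume in $E^u_y$ expands is Hölder continuous. For an invariant probability measure $\nu$ with entropy $H(\nu)$, put

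$$I(\nu)=\int\lambda\,d\nu-H(\nu). \tag{5}$$

The function $I$ is nonnegative, lower semicontinuous, and equal to the average of its values on ergodic components. It vanishes only at the Sinai–Ruelle–Bowen (SRB) measure $\mu$, which gives the time averages of Lebesgue almost every point of the basin. In particular, $I(\nu)\to0$ implies $\nu\to\mu$ weakly.

Define $\omega_0=\int\nabla\vartheta\cdot f\,d\mu$, $a=\nabla\vartheta\cdot f-\omega_0$, and

$$2D=\lim_{T\to\infty}\frac1T\int\Big(\int_0^Ta\circ F_t\,dt\Big)^2d\mu . \tag{6}$$

We have $D=0$ exactly when all periodic orbits have the same mean frequency. In that case the integrals $\int_0^Ta\circ F_t\,dt$ are uniformly bounded.

The pressure of a Hölder function $\psi$ is $\mathcal P(\psi)=\max_\nu[H(\nu)+\int\psi\,d\nu]$. Its maximizer, the equilibrium state, is unique and ergodic. For each $r>0$, sums of $\exp\int_0^T\psi(F_ty)\,dt$ over $(T,r)$-separated sets grow at exponential rate at most $\mathcal P(\psi)$. Pressure is analytic, and its first derivative is the equilibrium state. For a fixed Hölder function $u$,

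$$\mathcal P(-\lambda+sa+gu)=Ds^2+g\!\int\! u\,d\mu+O(|s|^3+|gs|+g^2). \tag{7}$$

### C. Linear response and its limits

For a fixed smooth direction of perturbation, SRB averages are differentiable [9]. Shadowing gives only one part of the derivative [10], since shadows can be atypical [11]. Galatolo and Ni [12] showed that the derivative is continuous in the $C^{1,\alpha}$ norm of the perturbation and optimized it. Hölder stability estimates for $C^{1,\alpha}$ Anosov maps are given in Ref. [13]. We ask instead for the full nonlinear response, assuming no bound beyond the first spatial derivative.

Two lines of work are closest to our proof.

* Kadyrov [14] and Rühr and Sarig [15] proved for Markov shifts that averages deviate from equilibrium by at most the square root of the pressure deficit. Reference [15] gives the sharp constant. These results compare invariant measures of one system, and do not say which of them a given force can make observable.
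* Cawley [16] realized prescribed unstable Jacobians by using Gibbs measures as coordinates; see also Refs. [17–19]. That method changes the smooth structure. We use its underlying idea, but need a force in the original coordinates with arbitrarily small amplitude and asymptotically optimal gain.

To our knowledge, neither such a realization nor the law (4) was known.

## III. Phase and frequency response to arbitrary weak forcing

### A. Measuring amplitude and gain

Fix a scalar product that depends continuously on $x$ and is Euclidean outside a compact set. We use it only to measure the gain. A force is $C^1$ in $x$ and measurable in $t$. It has *amplitude* $\varepsilon>0$ and *gain* $g>0$ if

$$|p(x,t)|\le\varepsilon,\qquad\|J_p(x,t)\|_x\le g,$$

where $J_p$ is the spatial Jacobian and $\|\cdot\|_x$ is the operator norm.

Let $\kappa(y)$ be the sum of the singular values of $\Pi^u(y)$ in this metric, and $\bar\kappa=\int\kappa\,d\mu$. Then $|\operatorname{tr}(\Pi^uB)|\le\kappa\|B\|$ for every matrix $B$. We call the metric *adapted* if $E^u\perp E^s\oplus\mathbb Rf$. Adapted metrics exist because the splitting is continuous, and they have $\kappa=d_u$. Unless stated otherwise, positive constants $C,c$ depend only on the unforced system, $\vartheta$ and the metric.

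A solution of Eq. (1) *follows $x_0$ within $\rho$* if there is a continuous phase $\varphi(t)$ such that

$$h=x(t)-x_0(\varphi(t)),\qquad|h|\le\rho,\qquad Z(x_0(\varphi))\cdot h=0. \tag{8}$$

The last condition is the normalization used in Ref. [3]. Without it the phase cannot be unique.

**Theorem 1 (phase response).** There are $\rho_0>0$ and a neighborhood $U$ of $\Lambda$ such that the following holds whenever $\varepsilon+g$ is sufficiently small.

(a) For every trajectory $x_0$ in $\Lambda$ and every $t_0$, exactly one pair $(x,\varphi)$ with $\varphi(t_0)=t_0$ follows $x_0$ within $\rho_0$ for all $t\in\mathbb R$. It satisfies, almost everywhere in $t$,

$$|h|\le C\varepsilon,\qquad|\dot\varphi-1-Z\cdot p(x_0(\varphi),t)|\le C\varepsilon(\varepsilon+g). \tag{9}$$

If the force has finite duration, then $h\to0$ exponentially and $\varphi(t)-t$ converges as $t\to\pm\infty$. This part holds on any compact hyperbolic set without equilibria.

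(b) Every solution with $x(0)\in U$ follows some trajectory in $\Lambda$ within $\rho_0$ for $t\ge0$, and

$$|h(t)|\le C(\varepsilon+e^{-ct}).\qquad\Box \tag{10}$$

Define $\Delta(\varepsilon,g)$ as the supremum, over all forces of amplitude $\varepsilon$ and gain $g$, of

$$\operatorname*{ess\,sup}_{x(0)\in U}\ \limsup_{t\to\infty}\Big|\frac{\vartheta(x(t))}t-\omega_0\Big|.$$

**Theorem 2 (square root law).** Let $\eta>0$.

(a) For any $d_u$ and all sufficiently small $\varepsilon+g$,

$$\Delta(\varepsilon,g)\le2\sqrt{(D+\eta)(\bar\kappa g+C\varepsilon)}. \tag{11}$$

(b) Let $d_u=1$ and $D>0$. There is $g_0>0$ with the following property. For every $g\le g_0$, **every** $\varepsilon>0$ and either sign, there is a smooth time independent force of amplitude $\varepsilon$ and gain $g$ under which almost all trajectories from $U$ have a common mean frequency $\omega_p$, and

$$\pm(\omega_p-\omega_0)\ge(2-\eta)\sqrt{Dg}.\qquad\Box \tag{12}$$

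In an adapted metric the two parts give Eq. (4). In any metric, under the hypotheses of (b), the largest shift over a $C^1$ ball of radius $\varepsilon$ has exact order $\sqrt\varepsilon$.

### B. Construction of the phase

The derivative of $Z(x_0(\varphi))\cdot(x-x_0(\varphi))$ with respect to $\varphi$ is $-1-Z\cdot J_fh$. Thus the normalization in Eq. (8) determines $\varphi$ locally as a smooth function of $x$. In particular, a solution that stays within a small distance $\rho$ of a reparameterized trajectory follows it within $C\rho$, after a phase adjustment of at most $C\rho$.

Put $r=f(x_0+h)-f(x_0)-J_fh+p(x_0+h,t)$, with $J_f$ evaluated at $x_0=x_0(\varphi)$. Differentiating Eq. (8) gives the exact equations

$$\dot\varphi=1+\frac{Z\cdot r}{1+Z\cdot J_fh},\qquad \dot h=\dot\varphi J_fh+R, \tag{13}$$

where

$$R=r-\frac{Z\cdot r}{1+Z\cdot J_fh}\,\big(f(x_0)+J_fh\big).$$

Note that $Z\cdot R=0$ and $|R|\le C(\varepsilon+|h|^2)$.

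Let $\mathcal G(\varphi,\psi)$ equal $dF_{\varphi-\psi}\Pi^s(x_0(\psi))$ for $\psi<\varphi$, and $-dF_{\varphi-\psi}\Pi^u(x_0(\psi))$ for $\psi>\varphi$. Its norm is at most $Ce^{-c|\varphi-\psi|}$. For bounded $h$ with $Z\cdot h=0$, the second equation in (13) is equivalent to

$$h(t)=\int_{\mathbb R}\mathcal G(\varphi(t),\varphi(s))R(s)\,ds. \tag{14}$$

*Existence.* Consider the Lipschitz pairs $(h,\varphi)$ with

$$\varphi(t_0)=t_0,\quad|\dot\varphi-1|\le\tfrac12,\quad|h|\le C_0\varepsilon,\quad|\dot h|\le1.$$

They form a convex set, compact under locally uniform convergence. Define a new phase by integrating the right side of the first equation in (13) from the value $t_0$ at time $t_0$. Define a new $h$ by the right side of (14). For $C_0$ large and $\varepsilon$ small this maps the set into itself, continuously by dominated convergence.

The Schauder–Tychonoff theorem gives a fixed point, for which $x_0(\varphi)+h$ solves Eq. (1). Since $r=p(x_0,t)+O(\varepsilon g+\varepsilon^2)$, Eq. (9) follows.

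*Transients.* Suppose a solution follows $x_0$ within $\rho_0$ for $t\ge0$. The half-line version of Eq. (14) gives

$$|h(t)|\le Ce^{-2ct}+C\int_0^\infty e^{-2c|t-s|}\big(\varepsilon+\rho_0|h(s)|\big)ds.$$

Divide by $\varepsilon+e^{-ct}$ and take the supremum. For small $\rho_0$ this yields Eq. (10). Together with Sec. II A it proves part (b).

On a half-line where $p=0$ we may let $\varepsilon\to0$ in this estimate. Then $h$ and $\dot\varphi-1$ decay exponentially. The same holds in reversed time.

*Uniqueness.* Choose a Lyapunov norm on $\Lambda$, in which the splitting is orthogonal, $f$ has length one, and $E^s$ and $E^u$ contract and expand at every instant. Write $v^u=\Pi^uv$ and $v^{cs}=v-v^u$. Solutions of $v'=(J_f+B)v$ along $x_0$ satisfy

$$|v^u|'\ge c|v^u|-C\|B\||v|,\qquad|v^{cs}|'\le C\|B\||v|. \tag{15}$$

For small $B$, the cone $|v^{cs}|\le|v^u|$ is therefore invariant, and its vectors grow exponentially.

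**Lemma 1.** Let two solutions follow $x_0$ within $\rho\le\rho_0$ on a time interval. Suppose that initially $|\varphi_2-\varphi_1|\le2\rho$ and that $\delta=x_2-x_1$ lies in the cone at $x_0(\varphi_1)$. Then $\delta$ stays in the cone, grows exponentially unless it is zero, and satisfies $|\delta|+|\varphi_2-\varphi_1|\le C\rho$ throughout the interval.

*Proof.* Put $\sigma=\varphi_2-\varphi_1$ and fix a small $\rho_1$. While $|\sigma|\le\rho_1$, the difference $\delta$, as a function of $\varphi_1$, solves the linear equation above with $\|B\|\le C(\rho_1+\rho_0+\varepsilon+g)$. Hence it stays in the cone and grows.

Also $\delta=\sigma f+O(\sigma^2+\rho)$. The cone condition then gives $|\sigma|\le C(\sigma^2+\rho)$, so $|\sigma|\le2C\rho$. For $\rho_0\ll\rho_1$ the value $\rho_1$ is never reached. $\Box$

Two shadows with equal phases at $t_0$ differ there by a vector in $E^s\oplus E^u$. This vector lies in the cone of the flow or in that of the reversed flow. By Lemma 1 it vanishes. The solutions then coincide, and so do their phases. This proves Theorem 1.

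### C. Bounding the frequency shift

If $x$ follows $x_0$, then

$$\vartheta(x(t))=\omega_0\varphi(t)+\int_0^{\varphi(t)}a(x_0(s))\,ds+O(1). \tag{16}$$

Equation (3) accounts for the first term. We bound the second by estimating the volume of initial conditions that follow a given trajectory, as in Refs. [6,20]. The estimate must be uniform in the force, so we cannot use bounded distortion.

**Lemma 2.** Suppose $x$ follows $x_0$ within $O(\varepsilon)$ over a phase interval of length $T$. Under the linearized forced flow, the logarithm of the volume expansion of any $d_u$-plane in the cone is

$$\int\big[\lambda+\operatorname{tr}(\Pi^uJ_p)\big]d\varphi+O\big(1+T(\varepsilon+g^2)\big). \tag{17}$$

Here $J_p$ is evaluated on the forced solution, and $\lambda,\Pi^u$ on $x_0$.

*Proof.* With $\varphi$ as the time variable, tangent vectors solve $v'=(J_f+B)v$ with $B=J_p+O(\varepsilon)$. By Eq. (15), after a phase interval $s$ the plane is the graph of a map $\Gamma:E^u\to E^s\oplus\mathbb Rf$ with $\|\Gamma\|\le C(e^{-cs}+\varepsilon+g)$. The projections of its vectors solve

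$$(v^u)'=[J_f+\Pi^uB(1+\Gamma)]v^u.$$

Liouville's formula gives Eq. (17) for the projected volume, which is uniformly comparable to the volume in the plane. $\Box$

*Proof of Theorem 2(a).* By Eq. (10), after a fixed finite time all solutions from $U$ follow trajectories within $C\varepsilon$. The forced flow is a $C^1$ diffeomorphism and preserves null sets, so we may restart the clock at that time.

Choose $0<\eta'<\eta/(D+\eta)$ and a Hölder function $\kappa'>\kappa$ with $\int\kappa'd\mu\le(1+\eta')\bar\kappa$. Let $\rho$ be a sufficiently large fixed multiple of $\varepsilon$. Let $S(y,T)$ be the compact set of initial points whose solutions follow $F_\varphi y$ within $\rho$, from a phase $|\varphi(0)|\le\rho$ up to phase $T$. We claim that

$$\operatorname{vol}S(y,T)\le C\exp\Big(\int_0^T(g\kappa'-\lambda)(F_sy)\,ds+C\varepsilon T\Big). \tag{18}$$

Intersect $S(y,T)$ with an affine plane parallel to $E^u_y$. Let $t_*$ be the infimum of the times at which points of this slice reach phase $T$. Lemma 1 applies to every pair of them on $[0,t_*]$. At time $t_*$, all phases are therefore within $C\rho$ of $T$, and all differences lie in the cone. The image of the slice is thus a Lipschitz graph over a bounded subset of $E^u_{F_Ty}$, and has $d_u$-volume at most $C$.

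Lemma 2 bounds the Jacobian of this map from below. For small $\varepsilon+g$, the gap between $\kappa'$ and $\kappa$ absorbs both the $O(g^2)$ term and the variation of the metric between $x$ and $x_0$. The area formula and integration over the slices prove Eq. (18).

Now fix $\Delta_0>0$. Let $B_T$ be the set of initial points that follow forever, within $C\varepsilon$ and from phase zero, a trajectory with $\int_0^Ta\ge\Delta_0T$. Take a maximal $(T+1,\varepsilon)$-separated set $Y\subset\Lambda$. Every trajectory stays $\varepsilon$-close on $[0,T+1]$ to one starting in $Y$. After a phase adjustment, $B_T$ is therefore covered by those $S(y,T)$ with $y\in Y$ and

$$\int_0^Ta(F_sy)\,ds\ge(\Delta_0-C\varepsilon)T.$$

Summing Eq. (18) gives, for $0<s\le1$ and with outer volume on the left,

$$\limsup_{T\to\infty}\frac1T\log\operatorname{vol}B_T\le\mathcal P(-\lambda+sa+g\kappa')-s\Delta_0+C_1\varepsilon .$$

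Put $g_*=\bar\kappa g+C_1\varepsilon$, $s=\sqrt{g_*/(D+\eta)}$ and $\Delta_0=2\sqrt{(D+\eta)g_*}$. By Eq. (7), the right side is at most

$$\Big(\eta'-\frac\eta{D+\eta}\Big)g_*+O(g_*^{3/2})<0.$$

By the Borel–Cantelli lemma, almost every point lies in only finitely many $B_T$ with $T\in\mathbb N$. The same argument applies to $-a$. Equation (16) and $\dot\varphi=1+O(\varepsilon)$ give $\Delta\le\Delta_0+C\varepsilon$. Since $\varepsilon=o(\sqrt{g_*})$, starting with a smaller $\eta$ gives Eq. (11). $\Box$

### D. Prescribing the expansion rate

From now on $d_u=1$, and $p$ is smooth and time independent. By uniqueness in Theorem 1, $h$ is a continuous function of the point $y\in\Lambda$. The map $y\mapsto y+h(y)$ is the orbit equivalence of Sec. II A, normalized by Eq. (8). It matches the ergodic measures of the two flows. Let $\nu_p$ be the measure on $\Lambda$ that corresponds to the forced SRB measure, and put

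$$q(y)=\operatorname{tr}\big[\Pi^u(y)J_p(y+h(y))\big].$$

Measure the rates of the forced flow per unit phase. By Abramov's formula, the measure corresponding to $\nu$ then has entropy $H(\nu)$. By Lemma 2, its positive exponent is $\int(\lambda+q)d\nu+O(\varepsilon+g^2)$. Exponent minus entropy is always nonnegative, and vanishes for the SRB measure. Hence, for every ergodic $\nu$,

$$I(\nu_p)+\int q\,d\nu_p\le I(\nu)+\int q\,d\nu+C(\varepsilon+g^2). \tag{19}$$

To select a measure we must therefore prescribe $q$. The difficulty is that $J_p$ is evaluated on the shadow, whose position depends on $p$. We first solve this problem on the unstable leaves, and then transfer the solution to a very small spatial scale.

*Affine coordinates.* For $z=(y,\xi)$ with $0\ne\xi\in E^u_y$, the strong unstable leaf of $y$ has a $C^1$ parameterization $\Psi_z:\mathbb R\to\Lambda$ with

$$\Psi_z(0)=y,\qquad\Psi_z'(0)=\xi,\qquad F_t\circ\Psi_z=\Psi_{(F_ty,dF_t\xi)}.$$

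These parameterizations depend continuously on $z$, and two of the same leaf differ by an affine map. This is the standard nonstationary linearization [21].

Let $X$ be the space of pairs $z$ modulo $(y,\xi)\sim(F_ty,dF_t\xi)$. It carries two flows,

$$N_\tau[y,\xi]=[\Psi_z(\tau),\Psi_z'(\tau)],\qquad A_t[y,\xi]=[y,e^{-t}\xi].$$

They satisfy $A_tN_\tau=N_{e^t\tau}A_t$, as horocycle and geodesic flows do [22]. Functions on $X$ are called even or odd according to their behavior under $\xi\mapsto-\xi$.

The norm defined by $\log|\xi|_L=L^{-1}\int_0^L\log|dF_t\xi|\,dt$ expands at rate $\lambda_L$. Fix $L$ so large that $\lambda_L>0$. Each class in $X$ then contains exactly one unit vector. Thus $X$ is a compact double cover of $\Lambda$, and functions on $\Lambda$ lift to even functions on $X$. Under this identification $A_t$ is the original flow, with time measured by $\int\lambda_L$.

**Lemma 3.** Let $0<\theta<\theta'\le1/2$, and let $\gamma_0:\Lambda\to[0,\theta]$ be Hölder. There are $c_0\in[0,\theta]$, continuous odd functions $V,W$ on $X$, and a continuous even function $\beta>0$, such that $|V'|\le\theta'$ and

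$$\dot W(z)=W(z)+V(N_{W(z)}z),\qquad V'(N_{W(z)}z)=c_0-\gamma_0(z)+\frac{\dot\beta}\beta(z). \tag{20}$$

Here the dot and the prime are derivatives along $A$ and $N$, and the derivatives shown are continuous. $\Box$

The proof is in the Appendix. The function $V$ will be the profile of the force, and $W$ the displacement of the shadow.

**Lemma 4.** For $0<\eta<1$ there is a weak neighborhood $\mathcal N$ of $\mu$, in the set of invariant measures, with the following property. For all small $g$, all Hölder $\chi:\Lambda\to[0,1]$ and all $\varepsilon>0$, there are a smooth time independent force of amplitude $\varepsilon$ and gain $(1+C\eta)g$, and a number $c_1$, such that

$$\Big|\int q\,d\nu+g\int\chi\,d\nu-c_1\Big|\le C\eta g\qquad(\nu\in\mathcal N). \tag{21}$$

*Proof.* Put $\bar\lambda=\int\lambda\,d\mu$. By the ergodic theorem we can fix $L$ with $\lambda_L>0$ such that

$$\mathcal N=\Big\{\nu:\int|\lambda_L-\bar\lambda|\,d\nu<\eta^2\Big\}$$

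contains $\mu$. Apply Lemma 3 with $\theta=g/\bar\lambda$, $\theta'=(1+\eta)\theta$ and $\gamma_0=\theta\chi$.

We next choose, in this order, a large multiple $K$ of $L$, a large number $Q$, and a small length $\ell$. The symbols $O$ and $o$ in Steps 1 and 2, and $o(1)$ in Step 3, refer to $\ell\to0$, uniformly on $\Lambda$.

*Step 1: magnification.* Let $e_y\in E^u_y$ satisfy $|e_y|_K=1$, with its sign chosen continuously along trajectories and between nearby points. Write $\Pi^u=e\alpha^\top$ and define $\pi(y)=[y,\ell e_y]$. Then

$$\pi(F_ty)=A_{\int_0^t\lambda_K(F_sy)ds}\,\pi(y). \tag{22}$$

For $y,y'\in\Lambda$ at distance $O(\ell)$ we claim that

$$\operatorname{dist}\big(\pi(y'),N_{\alpha_y\cdot(y'-y)/\ell}\,\pi(y)\big)=o(1). \tag{23}$$

By local product structure, the local weak stable leaf of $y'$ meets the unstable leaf of $y$ at a point $y_1=\Psi_{(y,\ell e_y)}(\tau)$ within $O(\ell)$. Continuity of the splitting gives

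$$\tau=\alpha_y\cdot(y'-y)/\ell+o(1),\qquad N_\tau\pi(y)=[y_1,(1+o(1))\ell e_{y_1}].$$

The forward orbits of $y_1$ and $y'$ remain $O(\ell)$-close, and converge exponentially after a time shift $O(\ell)$. Since $\lambda$ is Hölder, the ratio of their expansion factors is $1+o(1)$, uniformly in forward time. Flowing until the vectors have unit length proves Eq. (23).

*Step 2: the force.* Let $v_y$ be orthogonal to $E^s_y\oplus\mathbb Rf$ in the gain metric, with $\alpha_y\cdot v_y=1$. Then $v_y\alpha_y^\top$ is an orthogonal projection and has norm one. Put $\hat\lambda=\min(\lambda_K,\bar\lambda+2\eta)$ and

$$p_y(x)=\ell\,\hat\lambda(y)\,V\big(N_{\alpha_y\cdot(x-y)/\ell}\,\pi(y)\big)\,v_y . \tag{24}$$

Because $V$ is odd, $p_y$ does not depend on the sign of $e_y$. Its Jacobian is $\hat\lambda V'v_y\alpha_y^\top$, whose norm at $y$ is at most $(1+C\eta)g$.

Dilate a fixed smooth lattice partition of unity by $Q\ell$. Keep the members $\zeta_j$ whose supports come within $Q\ell$ of $\Lambda$, and choose $y_j\in\Lambda$ within that distance of each support. Set

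$$p=\sum_j\zeta_jp_{y_j}.$$

Then $|p|\le C_*\ell$, where $C_*$ may depend on $V$ and $K$ but not on $Q$ or $\ell$. The derivatives of the $\zeta_j$ contribute at most $CC_*/Q$ to $J_p$. For large $Q$ and small $\ell$, the force therefore has the required gain and amplitude.

By Eq. (9), $|h|\le CC_*\ell<Q\ell$ for large $Q$. At $x=y+h(y)$ we thus have $\sum\zeta_j=1$ and $\sum\nabla\zeta_j=0$. Equation (23) and the uniform continuity of $V$ and $V'$ show that each contributing $p_{y_j}$ differs from $p_y$ at $x$ by $o(\ell)$, and that their Jacobians differ by $o(1)$. Consequently

$$p(x)=p_y(x)+o(\ell),\qquad J_p(x)=J_{p_y}(x)+o(1). \tag{25}$$

These estimates hold for all $|x-y|<Q\ell$. We may therefore replace $p$ by a smooth force that is $\ell^2$-close in $C^1$.

*Step 3: locating the shadow.* Along the trajectory of $y$, put $w=\alpha\cdot h/\ell$ and $w_0=W\circ\pi$. Equations (13) and (25) give

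$$\frac{dw}{d\varphi}=\lambda_Kw+\hat\lambda V(N_w\pi)+o(1),$$

while Eqs. (20) and (22) give

$$\frac{dw_0}{d\varphi}=\lambda_Kw_0+\lambda_KV(N_{w_0}\pi).$$

Since $|V'|\le1/2$, the bounded difference $\delta=w-w_0$ solves

$$\frac{d\delta}{d\varphi}=b(\varphi)\delta+(\hat\lambda-\lambda_K)V(N_{w_0}\pi)+o(1),$$

with $b\ge b_0:=\frac12\min\lambda_L>0$.

Call $y$ *good* if $\lambda_K(y)\le\bar\lambda+\eta$. Along the flow $\lambda_K$ changes at rate at most $C/K$. Starting from a good point, we therefore have $\hat\lambda=\lambda_K$ for a time $c\eta K$. Integrating backward from infinity gives

$$|\delta(0)|\le Cb_0^{-1}\|V\|_\infty e^{-cb_0\eta K}+o(1).$$

This is as small as we wish for large $K$ and then small $\ell$. By Eq. (25), $q=\hat\lambda V'(N_w\pi)+o(1)$. Uniform continuity of $V'$ thus allows us to arrange

$$|q-\lambda_KV'(N_{w_0}\pi)|\le\eta g$$

at all good points. At the other points both terms are bounded by $Cg$.

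*Step 4: averaging.* Let $\nu\in\mathcal N$. Since $\lambda_K$ is an average of translates of $\lambda_L$, we have $\int|\lambda_K-\bar\lambda|\,d\nu<\eta^2$. The points that are not good therefore have measure at most $\eta$.

The point $\pi(y)$ differs from a lift of $y$ to $X$ by a bounded $A$-time. Apply Eqs. (20) and (22) to long orbit integrals. The term $\dot\beta/\beta$ and this time difference contribute only bounded amounts, so

$$\int\lambda_KV'(N_{w_0}\pi)\,d\nu=\int\lambda_L(c_0-\theta\chi)\,d\nu .$$

The right side differs from $\bar\lambda c_0-g\int\chi\,d\nu$ by at most $\theta\eta^2$. This proves Eq. (21). $\Box$

### E. Construction of the extremal force

*Proof of Theorem 2(b).* Fix $3/4<u<1$ and a small $\eta>0$. Take $g$ small in terms of both. It suffices to treat $\varepsilon\le g^2$. Put

$$s=u\sqrt{g/D},\qquad\Delta_0=2Ds=2u\sqrt{Dg}.$$

By Eq. (7) and analyticity, the equilibrium state $\nu_s$ of $-\lambda+sa$ satisfies

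$$\int a\,d\nu_s=\Delta_0+O(g),\qquad I(\nu_s)=u^2g+o(g).$$

We first bound the cost of finite time fluctuations. Define the convex function $\Theta(b)=u^2\max(2|b|-1,0)$. The variational principle for $-\lambda\pm sa$, together with $I\ge0$, gives

$$g\,\Theta\Big(\Delta_0^{-1}\!\int a\,d\nu\Big)\le I(\nu)+\eta g$$

for every invariant $\nu$. Now consider, for $M=2^j$, the functions

$$\nu\mapsto g\int\Theta(a_M/\Delta_0)\,d\nu-I(\nu).$$

They are upper semicontinuous, and they decrease with $j$ by convexity. By the ergodic theorem and ergodic decomposition, their limit is at most $\eta g$. The set of invariant measures is compact. Hence, for all large $j$,

$$g\int\Theta(a_M/\Delta_0)\,d\nu\le I(\nu)+2\eta g\qquad\text{for all }\nu. \tag{26}$$

Take a Lipschitz function $\chi_0:\mathbb R\to[0,1]$ that vanishes for $b\le1-2\eta$ and equals one for $b\ge1-\eta$. Put $\chi=\chi_0(a_M/\Delta_0)$. Since $\nu_s$ is ergodic, we can increase $M$ so that $\int\chi\,d\nu_s\ge1-\eta$.

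Let $p$ be the force that Lemma 4 provides for this $\chi$. Equation (19) with $\nu=\mu$ gives $I(\nu_p)\le Cg$. Since $\mathcal N$ does not depend on $g$ or $\chi$, both $\nu_p$ and $\nu_s$ lie in $\mathcal N$ for small $g$. Equations (19) and (21), with $\nu=\nu_s$, now give

$$I(\nu_p)-g\int\chi\,d\nu_p\le(u^2-1+C\eta)g.$$

Combining this with Eq. (26), we obtain

$$\int\big(\Theta-\chi_0+1-u^2\big)(a_M/\Delta_0)\,d\nu_p\le C\eta. \tag{27}$$

For every real $b$,

$$\Theta(b)-\chi_0(b)+1-u^2\ge\tfrac12(1-u^2)(1-b)-5\eta.$$

Indeed, for $b\ge1-2\eta$ the left side is at least $-4\eta$. For $-1\le b<1-2\eta$ it is at least $1-u^2$. For $b<-1$ it grows faster in $|b|$ than the right side.

Since $\int a_M\,d\nu_p=\int a\,d\nu_p$, Eq. (27) implies

$$\int a\,d\nu_p\ge2u\sqrt{Dg}\,\Big(1-\frac{C\eta}{1-u^2}\Big).$$

Almost every trajectory from $U$ has the frequency of the forced SRB measure. By Eq. (16), this frequency is $\omega_p=\omega_0+\int a\,d\nu_p+O(\varepsilon)$.

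Choose $u$ close to one and then $\eta$ small, and replace $g$ by $g/(1+C\eta)$. This proves Eq. (12) with the plus sign. Replacing $\vartheta$ by $-\vartheta$ gives the minus sign. $\Box$

### F. Discussion

The constant in Eq. (4) has a simple interpretation. The volume of initial conditions that keep an excess frequency $\Delta$ decays at a rate close to $\Delta^2/4D$. A force of gain $g$ can lower the expansion rate on their trajectories by $g$. The two rates balance at $\Delta=2\sqrt{Dg}$. Unlike the stabilization of a periodic orbit [23], this control preserves hyperbolicity and the entire orbit structure.

Theorem 2 is consistent with linear response [9]. The extremal forces depend on $g$ and $\varepsilon$, and their higher derivatives are not uniformly bounded. The theorem shows that linear response is not uniform on $C^1$ balls. Nor can Eq. (3) be made uniform by another integrable choice of $Z$: at fixed gain its prediction vanishes with the amplitude, whereas the shift in Eq. (12) does not.

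If $D=0$, the integral in Eq. (16) is bounded. Equations (10) and (13) then give, for every trajectory from $U$,

$$\vartheta(x(t))=\omega_0\Big(t+\int_0^tZ\cdot p(x_0(\varphi(s)),s)\,ds\Big)+O\big(1+t\varepsilon(\varepsilon+g)\big).$$

Thus, for $d_u=1$ and a fixed small gain, the amplitude controls the frequency shift if and only if there is no phase diffusion.

## IV. Examples

### A. Solenoid oscillator

Consider a suspension of the Smale–Williams solenoid, embedded in some $\mathbb R^n$ with contracting normal directions. Its return map doubles an angle $\psi$. Let the return time be $T_0+T_1\cos\psi$ with $0<T_1<T_0$, and let $\vartheta$ advance by $2\pi$ per return.

On the section, the SRB measure makes $\psi$ uniform, so $\omega_0=2\pi/T_0$. The integral of $a$ over one return is $-\omega_0T_1\cos\psi$. The functions $\cos(2^j\psi)$ are uncorrelated with variance $1/2$, which gives $D=\omega_0^2T_1^2/4T_0$. In the limit of Eq. (4),

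$$\frac{\Delta(\varepsilon,g)}{\omega_0}\sim T_1\sqrt{\frac g{T_0}}.$$

### B. Coupled activator–inhibitor oscillators

The hyperbolic example in Ref. [3] is the Kuznetsov–Pikovsky system [24], for which one positive Lyapunov exponent is reported. We do not verify its hyperbolicity here. If its attractor is hyperbolic and transitive with $d_u=1$, then two periodic orbits with different mean frequencies suffice to give $D>0$, and hence Eq. (4).

## V. Conclusions

The phase equation of Tönjes and Kori holds for forces of unlimited duration, with a uniform second order error. It describes the motion along the trajectory that is being followed. The observed frequency also depends on which trajectories are followed, and this effect is governed by the gain and the phase diffusion constant.

We have bounded the effect for arbitrary time dependence and any number of unstable directions. For one unstable direction the exponent $1/2$ is sharp in every metric, and the constant $2$ is sharp in adapted metrics. We have not proved a lower bound for $d_u\ge2$, nor found the exact constant in other metrics. Delta pulses and non-hyperbolic attractors are outside our hypotheses.

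## Appendix: Proof of Lemma 3

We use the following result of Haydn [25]; see also Sec. 3 of Ref. [26]. For a Hölder function $\psi$ with $\mathcal P(\psi)=0$, there are locally finite measures $m^u$ on the strong unstable leaves, positive on open sets, such that

$$m^u(F_tB)=\int_B\exp\Big(-\int_0^t\psi\circ F_s\,ds\Big)dm^u.$$

Weak stable holonomies between nearby leaves have Radon–Nikodym derivatives that tend uniformly to one with the distance.

*Leaf measures on $X$.* The pressure of $-\lambda_L(1-\gamma_0+c_0)$ is nonnegative at $c_0=0$ and nonpositive at $c_0=\theta$, because $\mathcal P(-\lambda_L)=0$. Choose $c_0$ where it vanishes. Put $\gamma=\gamma_0-c_0$ and $\psi=-\lambda_L(1-\gamma)$.

For $z=(y,\xi)$, define $T(z)$ by $|dF_{T(z)}\xi|_L=1$, and put

$$\Omega(z)=\exp\Big(-\int_0^{T(z)}\psi(F_sy)\,ds\Big).$$

Define a measure on $\mathbb R$ by

$$m_z(d\tau)=\Omega\big(\Psi_z(\tau),\Psi'_z(\tau)\big)\,m^u(\Psi_z(d\tau)).$$

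The two factors change reciprocally under the flow, so $m_z$ depends only on the class of $z$ in $X$. It is weakly continuous in $z$ by the holonomy property, and it is reflected when $\xi$ changes sign. Moreover, $m_{N_\sigma z}(B)=m_z(B+\sigma)$ and

$$m_{A_tz}(e^tB)=\int_B\exp\Big(\int_0^t[1-\gamma(A_sN_\tau z)]\,ds\Big)m_z(d\tau). \tag{A1}$$

By compactness, the masses of unit intervals are bounded above and away from zero. There are no atoms, since Eq. (A1) would make their masses grow without bound.

*Normalization.* Take an even, smooth, compactly supported probability density $k_0$ that is positive on $[-1,1]$. For a large $S$ put

$$k_r(\tau)=e^{-r}k_0(e^{-r}\tau),\qquad k=\frac1S\int_0^Sk_r\,dr.$$

Then $(\tau k)'=(k_0-k_S)/S$. The integrals $\int k_r\,dm_z$ are bounded above and away from zero, uniformly in $r\ge0$ and $z$. The same is therefore true, uniformly in $S$, of the even functions

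$$b(z)=\int k\,dm_z,\qquad\beta(z)=\int\frac{k(\sigma)}{b(N_\sigma z)}\,d\sigma.$$

Equation (A1) and the commutation relation give

$$\dot b(z)=\int\big[(\tau k)'-k\,\gamma(N_\tau z)\big]m_z(d\tau),$$

$$\dot\beta(z)=\int\frac{(\sigma k)'-k\,(\dot b/b)(N_\sigma z)}{b(N_\sigma z)}\,d\sigma.$$

Thus $-\dot b/b$, and then $\dot\beta/\beta$, are weighted averages of values of $\gamma$, up to $O(1/S)$. The oscillation of $\gamma$ is at most $\theta$. For large $S$ we conclude that

$$\tilde\gamma=\gamma-\dot\beta/\beta\quad\text{satisfies}\quad|\tilde\gamma|\le\theta'.$$

The measures $\tilde m_z(d\tau)=\beta(N_\tau z)m_z(d\tau)$ obey Eq. (A1) with $\tilde\gamma$ in place of $\gamma$.

*Transport.* The measure

$$\Xi_z(d\sigma,d\tau)=\frac{k(\tau-\sigma)}{b(N_\sigma z)}\,d\sigma\,m_z(d\tau)$$

has marginals $d\sigma$ and $\tilde m_z$, and is supported within a bounded distance of the diagonal. Define

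$$W(z)=\int(\mathbf 1_{\tau<0}-\mathbf 1_{\sigma<0})\,d\Xi_z.$$

This function is odd. It is continuous because $m_z$ is weakly continuous and has no atoms. After rescaling $\sigma,\tau$ by $e^t$ and using Eq. (A1), we can differentiate $W(A_tz)$ under the integral. The derivative $\dot W$ is continuous for the same reason. The marginals of $\Xi_z$ give

$$u+W(N_uz)-W(z)=\int_0^ud\tilde m_z. \tag{A2}$$

Put $V_0=\dot W-W$. In Eq. (A2), replace $(z,u)$ by $(A_tz,e^tu)$, multiply by $e^{-t}$, and differentiate at $t=0$. This gives

$$V_0(N_uz)-V_0(z)=-\int_0^u\tilde\gamma(N_\tau z)\,\tilde m_z(d\tau). \tag{A3}$$

The right side of Eq. (A2), as a function of $u$, is an increasing homeomorphism of $\mathbb R$. Hence $\mathcal H(z)=N_{W(z)}z$ maps each $N$-orbit bijectively onto itself. Being continuous, it is a homeomorphism of the compact space $X$, and it commutes with $\xi\mapsto-\xi$.

Set $V=V_0\circ\mathcal H^{-1}$. This is odd and satisfies the first identity in Eq. (20). By Eq. (A2), the $N$-time from $\mathcal H(z)$ to $\mathcal H(N_uz)$ is $\int_0^ud\tilde m_z$. Divide Eq. (A3) by this time and let $u\to0$. We obtain $V'\circ\mathcal H=-\tilde\gamma$, which gives the second identity, the continuity of $V'$, and the bound $|V'|\le\theta'$. $\Box$

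## References

[1] A. T. Winfree, J. Theor. Biol. **16**, 15 (1967).

[2] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[3] R. Tönjes and H. Kori, "Phase and frequency linear response theory for hyperbolic chaotic oscillators," arXiv:1706.07265.

[4] T. Fisher and B. Hasselblatt, *Hyperbolic Flows* (EMS, 2019).

[5] S. Yu. Pilyugin, "Shadowing in structurally stable flows," J. Differential Equations **140**, 238 (1997).

[6] R. Bowen and D. Ruelle, "The ergodic theory of Axiom A flows," Invent. Math. **29**, 181 (1975).

[7] W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[8] S. Waddington, "Large deviation asymptotics for Anosov flows," Ann. Inst. H. Poincaré C **13**, 445 (1996).

[9] D. Ruelle, "Differentiation of SRB states for hyperbolic flows," Ergodic Theory Dynam. Systems **28**, 613 (2008).

[10] A. Ni, "Approximating linear response by nonintrusive shadowing algorithms," arXiv:2003.09801.

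[11] N. Chandramoorthy and Q. Wang, "On the probability of finding a nonphysical solution through shadowing," arXiv:2010.13768.

[12] S. Galatolo and A. Ni, "Optimal response for hyperbolic systems by the fast adjoint response method," arXiv:2501.02395.

[13] H. Boukhecham and B. Kloeckner, "Mixing speed and stability of SRB measures through optimal transportation," arXiv:2309.05350.

[14] S. Kadyrov, "Effective uniqueness of Parry measure and exceptional sets in ergodic theory," Monatsh. Math. **178**, 237 (2015).

[15] R. Rühr and O. Sarig, "Effective intrinsic ergodicity for countable state Markov shifts," arXiv:2112.01186.

[16] E. Cawley, "The Teichmüller space of an Anosov diffeomorphism of $T^2$," Invent. Math. **112**, 351 (1993).

[17] M. Asaoka, "On invariant volumes of codimension-one Anosov flows and the Verjovsky conjecture," arXiv:math/0703334.

[18] T. Kucherenko and A. Quas, "Realization of Anosov diffeomorphisms on the torus," arXiv:2407.03184.

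[19] R. Gu and Y. Shi, "The Teichmüller space of a 3-dimensional Anosov flow," arXiv:2602.04249.

[20] L.-S. Young, Trans. Amer. Math. Soc. **318**, 525 (1990).

[21] A. Katok and J. Lewis, "Local rigidity for certain groups of toral automorphisms," Israel J. Math. **75**, 203 (1991).

[22] B. Marcus, "Unique ergodicity of the horocycle flow: variable negative curvature case," Israel J. Math. **21**, 133 (1975).

[23] E. Ott, C. Grebogi and J. A. Yorke, "Controlling chaos," Phys. Rev. Lett. **64**, 1196 (1990).

[24] S. P. Kuznetsov and A. Pikovsky, "Autonomous coupled oscillators with hyperbolic strange attractors," Physica D **232**, 87 (2007).

[25] N. Haydn, "Canonical product structure of equilibrium states," Random Comput. Dynam. **2**, 79 (1994).

[26] V. Climenhaga, "SRB and equilibrium measures via dimension theory," arXiv:2009.09260.
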